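\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Atomic invariant measures for skew products]{A short construction of
atomic invariant measures for skew product diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorem that a skew product with nonzero
Lyapunov exponents along the fibers preserves a measure with atomic
conditional measures. We collapse each fiber of a small set to the point that
returns to the set first. By the pigeonhole principle, the resulting
perturbation has an invariant set with finite fibers. One application of the
contraction principle turns this into an invariant set of the skew product.
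From Pesin theory we quote only the reduction theorem for linear cocycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant measure of a diffeomorphism is hyperbolic when none of its
Lyapunov exponents vanishes. Building on the work of Pesin \cite{Pe}, Katok
proved that such a measure is always accompanied by periodic orbits.

\begin{thm}\textnormal{(Katok, \cite{Ka})}
For a $\mathrm{C}^{1+\alpha}$ diffeomorphism of a compact manifold, the
support of any hyperbolic measure lies in the closure of the set of periodic
points.
\end{thm}

On surfaces this shows that positive entropy excludes both minimality and
unique ergodicity. In dimension four, Herman \cite{He} found a minimal
diffeomorphism of positive entropy. It is a skew product over an irrational
rotation, and it is not uniquely ergodic. Motivated by this example, Sun
\cite{S1} showed that hyperbolicity along the fibers of a skew product still
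yields a substitute for a periodic orbit, namely an invariant set with finite
fibers.

Here is the setting. Let $g$ be an invertible measure preserving
transformation of a probability space $(X,m)$, which we may take to be
complete. Let $M$ be a closed Riemannian manifold of dimension $l$. Put
$Y=X\times M$, let $\pi:Y\to X$ be the projection, and write
$E_x=E\cap\pi^{-1}(x)$ for $E\subset Y$. Let $f(x,p)=(gx,h_xp)$ be measurable,
with each $h_x$ a $\mathrm{C}^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$.
Suppose that $f$ preserves a probability measure $\mu=\int\nu_x\,\dd m$. After
discarding an invariant null set, $f_*\nu_x=\nu_{gx}$ for all $x$.

A function $\varphi\ge0$ on $Y$ is \emph{tempered} if
$\frac1n\log^+\varphi(f^ny)\to0$ almost everywhere as $n\to\pm\infty$. Sums,
products and positive powers of tempered functions are tempered. We work under
the standing assumption of Pesin theory:
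\begin{equation}\label{S}
\log^+\|(\dd_ph_x)^{\pm1}\|\in L^1(\mu),\qquad
\|h_x\|_{\mathrm{C}^{1+\alpha}}\text{ is tempered}.
\end{equation}
This is automatic when $f$ is a $\mathrm{C}^{1+\alpha}$ diffeomorphism of a
compact manifold. By Birkhoff's theorem it also holds whenever
$\log^+\|h_x^{\pm1}\|_{\mathrm{C}^{1+\alpha}}\in L^1(m)$. Control of this kind
is left implicit in the statement in \cite{S1} and enters in Section 2 of that
paper. We show in Section \ref{Sexample} that the theorem is false without it.

\begin{thm}\label{Tmain}\textnormal{(Main Theorem; Sun \cite[Theorem 1.4]{S1})}
Suppose that all Lyapunov exponents along the fibers are nonzero $\mu$-almost
everywhere. Then $f$ preserves a probability measure $\int\tau_x\,\dd m$ such
that almost every $\tau_x$ has finite support.
\end{thm}

Such a measure has the same entropy as $m$. From this Sun deduces that a
$\mathrm{C}^{1+\alpha}$ skew product diffeomorphism with surface fibers,
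positive topological entropy and a base of zero topological entropy is not
uniquely ergodic \cite[Corollary 1.5]{S1}.

The proof in \cite{S1} first reduces to an ergodic aperiodic base, using
Katok's theorem in the periodic case. It states a shadowing lemma, to be
obtained by adapting the theory of admissible manifolds. It then finds a
section with integrable return time, and selects pseudo orbits by means of two
partial orders and an equivalence relation on the base. The sequel \cite{S2}
builds on the same combinatorics.

We keep two ideas of Sun: to follow the point of each fiber that returns
fastest, and to shadow the resulting orbit segments. The simplification is to
treat all these segments as one map $T$ on one subset of $Y$. A disjointness
argument bounds the fibers of this subset (Section \ref{Sreturn}), and so $T$
is a bijection of its eventual image (Section \ref{Smap}). This replaces both
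the integrability estimate and the combinatorics. Shadowing becomes the single
equation $f\circ H=H\circ T$, which we solve by a contraction, without
admissible manifolds (Section \ref{Sshadow}). The solution is automatically
measurable, and periodic bases need no separate treatment.

The individual tools are known. The charts are Pesin's \cite{Pe,KM}, and we
compare them through their frames, as Sarig does \cite{Sa}. Solving for $H$ in
a space of bounded sections is the method of Anosov and Moser for uniformly
hyperbolic systems; see \cite{Mo} and \cite[Section 18.1]{KH}. An eventual
image, taken on the base, is the first step in the construction of the
``kernel'' in \cite[Theorem 3.2]{S2}. Eventual images are also the pullback
attractors of random maps of a finite set; see for example \cite{GKM}.

\section{Shadowing by a contraction}\label{Sshadow}

We quote the following theorem on linear cocycles.

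\begin{thm}\label{TOP}\textnormal{(Oseledets--Pesin reduction,
\cite[Theorem S.2.10]{KM})}
Let $f$ be an invertible measure preserving transformation of a probability
space $(Y,\mu)$, and let $D:Y\to\mathrm{GL}(l,\R)$ satisfy
$\log^+\|D^{\pm1}\|\in L^1(\mu)$. For each $\kappa>0$ there is a measurable
$C:Y\to\mathrm{GL}(l,\R)$, with $\|C^{\pm1}\|$ tempered, such that
$C(fy)^{-1}D(y)C(y)$ is block diagonal almost everywhere. There is one block
for each Lyapunov exponent $\chi_1(y)<\chi_2(y)<\cdots$, and the singular
values of the $i$-th block lie in
$[e^{\chi_i(y)-\kappa},e^{\chi_i(y)+\kappa}]$.
\end{thm}

Assume the hypothesis of Theorem \ref{Tmain}. There are $\kappa>0$,
$0\le d\le l$ and an invariant set $\Lambda$ with $\mu(\Lambda)>0$ on which
$d$ exponents, counted with multiplicity, are below $-3\kappa$ and the others
are above $3\kappa$. Put
$$\lambda=e^{-\kappa},\qquad \epsilon=(1-\lambda)/3.$$
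Write $v=(v^-,v^+)\in\R^d\times\R^{l-d}$, use the norm
$|v|=\max(|v^-|,|v^+|)$, and let $R$ be its closed unit ball. Apply Theorem
\ref{TOP} to $\dd_ph_x$, written in a measurable orthonormal frame of
$\mathrm{T}M$. For almost every $y=(x,p)\in\Lambda$ we get an isomorphism
$C(y):\R^l\to\mathrm{T}_pM$ with
\begin{equation}\label{block}
C(fy)^{-1}\,\dd_ph_x\,C(y)=\mathrm{diag}(D^-_y,D^+_y),\qquad
\|D^-_y\|,\ \|(D^+_y)^{-1}\|\le\lambda^2.
\end{equation}
Call a $\mathrm{C}^1$ map $\eta:R\to\R^l$ \emph{small} if $|\eta|\le\epsilon$
and $\|\dd\eta\|\le\epsilon$ on $R$.

\begin{pro}\label{Pcharts}
After removing an invariant null set from $\Lambda$, there are maps
$\Psi_y:\R^l\to\{\pi y\}\times M$, $y\in\Lambda$, and a set $P\subset\Lambda$
with $\mu(P)>0$, such that:
\begin{enumerate}
\item[(a)] For every $y\in\Lambda$ we have
$f\circ\Psi_y=\Psi_{fy}\circ(L_y+\eta_y)$ on $R$, where $\eta_y$ is small,
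$L_y=\mathrm{diag}(L^-_y,L^+_y)$ and $\|L^-_y\|,\|(L^+_y)^{-1}\|\le\lambda$.
\item[(b)] For all $y,y'\in P$ on the same fiber we have
$\Psi_{y'}=\Psi_y\circ(\mathrm{id}+\zeta_{y,y'})$ on $R$, where $\zeta_{y,y'}$
is small.
\end{enumerate}
All these maps depend measurably on $y$ and $y'$.
\end{pro}

\begin{proof}
Let $\rho$ be the injectivity radius of $M$. By \eqref{S} there is a tempered
function $K(x)>1/\rho$ such that
$\hat h_y=\exp_{h_xp}^{-1}\circ h_x\circ\exp_p$ is defined for
$|\xi|\le1/K(x)$ and satisfies
$\|\dd_\xi\hat h_y-\dd_0\hat h_y\|\le K(x)|\xi|^\alpha$ there. Put
$$Q(y)=K(x)\|C(y)\|+
\Big(\frac{K(x)\,\|C(fy)^{-1}\|\,\|C(y)\|^{1+\alpha}}{\lambda\epsilon}
\Big)^{1/\alpha},\qquad
q(y)=\inf_{n\in\Z}\frac{\lambda^{-|n|}}{Q(f^ny)}.$$
Since $Q$ is tempered, $q>0$ almost everywhere. Remove an invariant null set
so that this and \eqref{block} hold at every point of $\Lambda$. By
definition, $q\le1/Q$ and $\lambda\le q(y)/q(fy)\le\lambda^{-1}$. Set
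$$E_y=q(y)C(y),\qquad\Psi_y(v)=(x,\exp_p(E_yv)).$$

(a) As $\|E_y\|\le1/K(x)$, the map $F_y=E_{fy}^{-1}\circ\hat h_y\circ E_y$ is
defined on $R$, and $f\circ\Psi_y=\Psi_{fy}\circ F_y$ there. The derivative
$L_y=\dd_0F_y$ is $q(y)/q(fy)$ times the matrix \eqref{block}, so it has the
stated form. The remainder $\eta_y=F_y-L_y$ vanishes at $0$, and on $R$
$$\|\dd\eta_y\|\le
\lambda^{-1}K(x)\,\|C(fy)^{-1}\|\,\|C(y)\|^{1+\alpha}q(y)^\alpha\le\epsilon.$$
Hence $\eta_y$ is small.

(b) Consider the manifold of frames $e=(p,E)$, where $E:\R^l\to\mathrm{T}_pM$
is an isomorphism with $\|E\|<\rho$. For $(e,e')$ near the diagonal, the map
$E^{-1}\circ\exp_p^{-1}\circ\exp_{p'}\circ E'$ is defined on $R$ and depends
continuously on $(e,e')$ in the $\mathrm{C}^1$ topology. It is the identity
when $e=e'$. So every frame has an open neighborhood $U$ such that this map
differs from the identity by a small map for all $e,e'\in U$. Countably many
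such $U$ cover the manifold. For one of them, the set
$P=\{y=(x,p)\in\Lambda:(p,E_y)\in U\}$ has positive measure.
\end{proof}

\begin{defin}
A $P$-perturbation of $f$ is a bimeasurable bijection $T$ of a measurable set
$Z\subset\Lambda$ such that $\pi\circ T=g\circ\pi$ and, for each $y\in Z$,
either $Ty=fy$ or both $Ty$ and $fy$ lie in $P$.
\end{defin}

\begin{thm}\label{Tshadow}
For every $P$-perturbation $T:Z\to Z$ there is a measurable map $H:Z\to Y$
with $\pi\circ H=\pi$ and $f\circ H=H\circ T$.
\end{thm}

\begin{proof}
Put $\zeta_y=0$ if $Ty=fy$, and $\zeta_y=\zeta_{fy,Ty}$ otherwise. Then
$\Psi_{Ty}=\Psi_{fy}\circ(\mathrm{id}+\zeta_y)$ on $R$. We look for
$H(y)=\Psi_y(v(y))$, with $v$ in the space $\mathcal V$ of measurable maps
$Z\to R$. This space is complete in the supremum metric. Expressing $f(H(y))$
and $H(Ty)$ through $\Psi_{fy}$, we see that it suffices to solve
$$v(Ty)=L_yv(y)+N_v(y),\qquad\text{where }
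N_v(y)=\eta_y(v(y))-\zeta_y(v(Ty)).$$
The solutions are the fixed points of the operator $\Phi$ given by
$$(\Phi v)^-(Ty)=L^-_yv^-(y)+N^-_v(y),\qquad
(\Phi v)^+(y)=(L^+_y)^{-1}\big(v^+(Ty)-N^+_v(y)\big).$$
These formulas define a measurable map $\Phi v$ on $Z$, because $T$ is a
bimeasurable bijection. We have $|N_v|\le2\epsilon$ and
$|N_v-N_w|\le2\epsilon\sup|v-w|$. Therefore
$$|\Phi v|\le\lambda+2\epsilon,\qquad
|\Phi v-\Phi w|\le(\lambda+2\epsilon)\sup|v-w|.$$
Since $\lambda+2\epsilon<1$, the operator $\Phi$ is a contraction of
$\mathcal V$, and it has a fixed point.
\end{proof}

\section{Tower of fastest returns}\label{Sreturn}

It remains to find a $P$-perturbation whose domain has finite fibers.
Smoothness plays no further part.

Measurability is supplied by the projection and selection theorems
\cite[Theorems III.22 and III.23]{CV}: since $m$ is complete, if $E\subset Y$
lies in the product $\sigma$-algebra, then $\pi E$ is measurable and there is
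a measurable section $\pi E\to E$. If the numbers $|E_x|$ are bounded, then by
removing sections one at a time we write $E$ as a finite disjoint union of
measurable graphs. In that case $x\mapsto|E_x|$ is measurable. Moreover, any
measurable map $E\to Y$ that covers $g$ has a measurable image, and has a
measurable inverse if it is injective.

Choose $c>0$ so that $B=\{x:\nu_x(P_x)\ge c\}$ has positive measure, and
replace $P$ by its subset $P\cap\pi^{-1}B$. Let $n(y)\in\{1,2,\dots,\infty\}$
be the first return time of $y\in P$ to $P$. For $x\in B$ put
$$k(x)=\min\{n(y):y\in P_x\}.$$
This function is measurable, since $\{k\le j\}=\pi\{n\le j\}$. Choose a
measurable section $s:B\to P$ with $n(s(x))=k(x)$, and form the measurable set
$$W=\{f^js(x):x\in B,\ 0\le j<k(x)\}\subset\Lambda.$$

\begin{pro}\label{Pfinite}
Every fiber contains at most $1/c$ points of $W$.
\end{pro}

\begin{proof}
The sets $f^j(P_x)$, indexed by $x\in B$ and $0\le j<k(x)$, are pairwise
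disjoint. Indeed, suppose that $f^jy=f^iy'$ with $y\in P_x$, $y'\in P_{x'}$
and $i\le j<k(x)$. Then $f^{j-i}y\in P$ and $j-i<k(x)\le n(y)$, so $i=j$ and
$x=x'$.

Each of these sets lies in one fiber, where its conditional measure is
$\nu_x(P_x)\ge c$. So a fiber contains at most $1/c$ of them, and $W$ consists
of one point from each.
\end{proof}

\section{Collapsed map on the tower}\label{Smap}

For $y\in W$, apply $f$ and then collapse each $P_x$ to the point $s(x)$:
$$Ty=\begin{cases}fy&\text{if }fy\notin P,\\
s(\pi fy)&\text{if }fy\in P.\end{cases}$$
If $y=f^js(x)$ with $j<k(x)$ and $fy\notin P$, then $j+1<k(x)$. Hence
$TW\subset W$. Clearly $T$ is measurable and $\pi\circ T=g\circ\pi$.

\begin{pro}\label{Pcore}
Let $Z=\bigcap_{n\ge0}T^nW$. After removing the fibers over an invariant null
set, $T|_Z$ is a $P$-perturbation, and $\pi Z$ is a $g$-invariant set of
positive measure.
\end{pro}

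\begin{proof}
For each $x$ the finite sets $(T^nW)_x$ decrease, so they equal $Z_x$ for all
large $n$. This has two consequences. First, the sets $\pi(T^nW)\supset g^nB$
decrease to $\pi Z$, so $m(\pi Z)\ge m(B)>0$. Second, the identity
$T((T^nW)_x)=(T^{n+1}W)_{gx}$ gives $T(Z_x)=Z_{gx}$.

Thus $\pi Z$ is invariant and $|Z_{gx}|\le|Z_x|\le1/c$. The functions
$|Z_{gx}|$ and $|Z_x|$ have the same integral, so they agree outside an
invariant null set. There $T:Z_x\to Z_{gx}$ is a bijection.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{Tshadow} to $T|_Z$, and put
$$\tau_x=\frac1{|Z_x|}\sum_{y\in Z_x}\delta_{H(y)},\qquad x\in\pi Z.$$
This is a measurable family of finitely supported probability measures on the
fibers. Since $f\circ H=H\circ T$ and $T:Z_x\to Z_{gx}$ is a bijection,
$f_*\tau_x=\tau_{gx}$. If $m$ is ergodic, then $m(\pi Z)=1$ and
$\int\tau_x\,\dd m$ is the required measure.

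In general, the invariant subsets of $X$ that carry such a family are closed
under countable unions, so one of them has maximal measure. If its complement
had positive measure, the construction above, applied over the complement,
would enlarge it. So it has full measure.
\end{proof}

\section{Necessity of tempered norms}\label{Sexample}

This section is not used in the proof. It shows that a condition such as
\eqref{S} has to be read into the statement of the theorem. The example is a
Denjoy-type blow-up of a cocycle of rotations.

\begin{pro}
There is a skew product of $\mathrm{C}^\infty$ circle diffeomorphisms with an
invariant measure $\mu$ such that $h_x'(p)=1/2$ for $\mu$-almost every
$(x,p)$, and yet almost all conditional measures of every invariant
probability measure have no atoms.
\end{pro}

\begin{proof}
Let $X$ be the set of dyadic integers $x=\sum_{t\ge0}x_t2^t$ that are not in
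$\Z$, and let $gx=x+1$. Haar measure $m$ is the only invariant probability
measure of $g$. Let $(a_t)$ list each of $\frac12,\frac14,\frac18,\dots$
infinitely often. Put $\theta(x)=\sum_ta_t((x+1)_t-x_t)$, which is a finite
sum.

Let $[x]_n=\sum_{t<n}x_t2^t$ and $r_n(x)=2^{-4^n-[x]_n}$, so that
$r_0=\frac12$ and $r_{n+1}\le r_n/8$. Build a Cantor set in $\R/\Z$ by
starting from $[0,\frac12]$ and keeping, in each interval of level $n$, the
two end intervals of length $r_{n+1}(x)$. Let $\nu_x$ give mass $2^{-n}$ to
each interval of level $n$, and put $\phi_x(p)=\nu_x([0,p])\bmod1$.

Given $x$, take the least $n$ with $[x]_n\ne2^n-1$ and $2^n\theta(x)\in\Z$.
Then $r_{n'}(x+1)=r_{n'}(x)/2$ for all $n'\ge n$. Map the $j$-th interval of
level $n$ for $x$, with constant slope $1/2$, onto the interval of level $n$
for $x+1$ numbered $j+2^n\theta(x)\bmod2^n$. This respects the cyclic order,
so it extends to a $\mathrm{C}^\infty$ diffeomorphism $h_x$. We let the
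extension depend only on $(n,[x]_n)$, which makes $f$ measurable. By
construction $\mu=\int\nu_x\,\dd m$ is invariant, $h_x'=1/2$ on the support of
$\nu_x$, and $\phi_{x+1}\circ h_x=\phi_x+\theta(x)$.

Now let $\int\tau_x\,\dd m$ be invariant. Fix an integer $b\ne0$ and put
$u(x)=\int e^{2\pi ib\phi_x}\,\dd\tau_x$. Then
$u(x+1)=e^{2\pi ib\theta(x)}u(x)$ almost everywhere. Iterating, we get
$u(x+2^t)=e^{2\pi iba_t}u(x)$ when $x_t=0$. The factor $e^{2\pi iba_t}$ equals
$-1$ for infinitely many $t$. For these $t$ we have $u\circ\sigma_t=-u$, where
$\sigma_t$ flips the digit $x_t$. But $u\circ\sigma_t\to u$ in $L^2(m)$,
because functions of finitely many digits are dense. Hence $u=0$. So
$(\phi_x)_*\tau_x$ is Lebesgue measure for almost every $x$, and $\tau_x$ has
no atoms.
\end{proof}

\end{document}
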